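\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Squareful numbers in hyperplanes without minor arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 4$, Van Valckenborgh showed that the hyperplane $X_0+\dots+X_n=0$ in $\PP^n$ has $C\cdot B^{(n-1)/2}+O(B^{(n-1)/2-\delta})$ rational points of height at most $B$ whose coprime integer coordinates are all squareful, for certain $C>0$ and $\delta>0$. We give a short, self-contained proof, in which any $\delta<1/18$ is allowed. It rests on a single approximation to the exponential sum over the squareful numbers, valid on the whole circle.
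\end{abstract}
\maketitle

\section{Introduction}

An integer $a$ is \emph{squareful} if $p^2\mid a$ for every prime $p$ dividing $a$; thus $0$ and $\pm1$ are squareful. In connection with Campana's theory of orbifolds, Poonen \cite{Poo} asked how often two coprime squareful numbers have a squareful sum. We are concerned with the same question in more variables.

Identify $\PP^{n-1}$ with the hyperplane $X_0+\dots+X_n=0$ in $\PP^n$, and let $\Delta$ be half the sum of the $n+1$ divisors $X_i=0$. Write a rational point of this hyperplane as $(a_0:\ldots:a_n)$, with $a_i\in\Z$ and $\gcd(a_0,\ldots,a_n)=1$. Its height is $\max_i|a_i|$, and it is a point of the orbifold $(\PP^{n-1},\Delta)$ when all the $a_i$ are squareful. Let $(\PP^{n-1},\Delta)(\Q)_{\leq B}$ be the set of orbifold points of height at most $B$. There are about $B^{1/2}$ choices for each $a_i$ and about $B$ possible values for their sum, which suggests that this set has about $B^{(n-1)/2}$ elements. The following theorem is due to Van Valckenborgh \cite[Theorem 1.1]{VV}, who states it with an unspecified $\delta>0$.

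\begin{theo}\label{theo:main}
Let $n\geq4$. There is a constant $C>0$ such that, for every $\delta<1/18$ and all $B\geq 1$,
$$
\#(\PP^{n-1},\Delta)(\Q)_{\leq B}=C\cdot B^{(n-1)/2}+O_{n,\delta}\left(B^{(n-1)/2-\delta}\right).
$$
\end{theo}

Our aim is a simpler proof. In Section \ref{sec:constant} we also express $C$ as a sum of products of local densities of quadrics, as is done in \cite[\S5]{VV}. The equidistribution theorem of that paper is not discussed here.

Browning and Yamagishi \cite{BY} treat more general orbifolds with major and minor arcs; for squareful numbers their result requires $n\geq6$. The cases $n=2$ and $n=3$ were studied by Browning and Van Valckenborgh \cite{BVV} and by Shute \cite{Shu}. Bernert and Diao \cite{BD} have recently derived asymptotic formulas in both cases from a case of Vojta's conjecture, with a thin set removed when $n=3$. None of these results is used below.

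Several of our ingredients are known. Lemma \ref{lem:fourth} is the fourth moment estimate of \cite[\S3]{VV} with one extra parameter; we prove it in full, by the argument given there. Treating every Farey arc as a major arc goes back to Hardy's work on sums of squares \cite{Har}, and our estimates for a single quadratic sum are weak forms of those in \cite[Chapter 4]{Vau}. We sum them in the way Erd\H{o}s and Szekeres \cite{ES} count squareful numbers. The substitution that handles the gcd condition also appears in \cite[\S3]{BD}, following \cite{BVV}, and in Zhao's paper \cite[\S2.1]{Zha}. The latter also contains a gcd sum like the one in Proposition \ref{prop:approx}(i), and it proves positivity of a leading constant by restricting to pure powers, as we do.

\section{Description of the proof}

We write $e(\alpha)=\exp(2\pi i\alpha)$, $\|\alpha\|$ for the distance from $\alpha$ to $\Z$, and $\underline{x}=(x_0,\ldots,x_n)$. Squarefree integers may have either sign unless stated otherwise. Estimates involving $\eps$ hold for all sufficiently small $\eps>0$, whose value may change from line to line. Implied constants depend only on $n$ and $\eps$. The divisor bound $\tau(m)\ll m^{\eps}$ is used freely. Throughout, $n\geq4$ and $B\geq1$.

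\begin{definition}
Let $M(B)$ be the set of $\underline{a}\in\Z^{n+1}$ with squareful coordinates such that $\sum_i a_i=0$, $\max_i|a_i|\leq B$ and $\gcd(a_0,\ldots,a_n)=1$. For squarefree $d\geq1$, put
$$
M_d(B)=\Bigl\{\underline{m}\in\Z^{n+1}:\ \sum_{i=0}^n m_i=0,\ \max_{0\leq i\leq n}|m_i|\leq B,\ d^2m_i\text{ is squareful for all }i\Bigr\}.
$$
\end{definition}

Each point in Theorem \ref{theo:main} corresponds to two elements of $M(B)$, and ordinary M\"obius inversion expresses $\#M(B)$ through the numbers $\#M_d(B/d^2)$. The coordinates allowed in $M_d(B)$ are parametrized as follows.

\begin{lem}\label{lem:param}
Let $\CC_d=\{y^3/\gcd(y,d)^2: y\in\Z\text{ squarefree}\}$. The integers $m\neq0$ for which $d^2m$ is squareful are the numbers $cx^2$ with $c\in\CC_d$ and $x\geq1$, and each of them occurs once. Every $c\in\CC_d$ has the form $\pm kz^3$ with positive integers $k\mid d$ and $z$.
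\end{lem}

\begin{proof}
The nonzero squareful integers are uniquely of the form $u^2y^3$, with $u\geq1$ and $y$ squarefree. Put $k=\gcd(y,d)$. As $d/k$ is coprime to $y$, we have $d^2\mid u^2y^3$ exactly when $u=xd/k$ for an integer $x$. In that case $u^2y^3/d^2=x^2y^3/k^2$. Finally, $y^3/k^2=k(y/k)^3$.
\end{proof}

In \cite{VV}, the major arcs are evaluated on each quadric $\sum_i y_i^3x_i^2=0$ and the errors are summed over $y_0,\ldots,y_n$. The minor arcs are then estimated, and the gcd condition is restored with a M\"obius function of $2n+2$ variables.

We instead sum over the single variable $c$ before forming any product. The part of the exponential sum belonging to one $c$ can be approximated on every Farey arc of order $B^{2/3}$, with an error $O(B^{1/3+\eps})$ that does not depend on $c$. For $d=1$, say, the whole sum is then known everywhere to within $O(B^{4/9+\eps})$, against a trivial bound of $O(B^{1/2})$. Since the fourth moment bound loses only a factor $B^{\eps}$, this saving suffices for five or more variables, and no minor arcs are left. Points with a zero coordinate need no separate treatment, and $C>0$ will follow from an explicit family of solutions.

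\section{Calculating $\#M_d(B)$}

Fix a squarefree $d\geq1$. This section proves the following estimate, which is uniform in $d$.

\begin{theo}\label{theo:Md}
There is a number $D_d\ll d^{\eps}$, independent of $B$, such that
$$
\#M_d(B)=D_d\cdot B^{(n-1)/2}+O\left(d^{\eps}B^{(n-1)/2-1/18+\eps}\right).
$$
\end{theo}

Put $X_c=(B/|c|)^{1/2}$ and
$$
T_c(\alpha)=\sum_{1\leq x\leq X_c}e(\alpha cx^2),\qquad S(\alpha)=1+\sum_{c\in\CC_d}T_c(\alpha).
$$
The term $1$ accounts for $m=0$. By Lemma \ref{lem:param}, $\#M_d(B)=\int_0^1S(\alpha)^{n+1}d\alpha$.

We will write $\alpha=r+\gamma/B$, with $(r,\gamma)$ in the space $\Omega=(\Q/\Z)\times\R$. Integrals over $\Omega$ are taken with respect to counting measure in $r$ and Lebesgue measure in $\gamma$. We always denote by $q$ the denominator of $r$ in lowest terms, and we set $h=q(1+|\gamma|)$. At most $q$ classes $r$ have denominator $q$, so
\begin{equation}\label{eq:h}
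\int_\Omega h^{-2-\eps}\leq\sum_{q\geq1}q^{-1-\eps}\int_{\R}\frac{d\gamma}{(1+|\gamma|)^{2}}\ll1.
\end{equation}

Take the Farey dissection of order $Q=\lceil B^{2/3}\rceil$. Consecutive reduced fractions $a/q$ and $a'/q'$ with denominators at most $Q$ satisfy $|a'q-aq'|=1$ and $q+q'>Q$ \cite[Theorems 28 and 30]{HW}. The distance $1/(q(q+q'))$ from $a/q$ to the mediant $(a+a')/(q+q')$ therefore lies between $1/(2qQ)$ and $1/(qQ)$. Let $\Omega_B$ be the set of $(r,\gamma)$ such that $q\leq Q$ and $r+\gamma/B$ lies in the real interval between the two mediants adjacent to $r$. Since $B^{2/3}\leq Q\leq2B^{2/3}$, we have
\begin{equation}\label{eq:farey}
q\leq2B^{2/3}\text{ and }q|\gamma|\leq B^{1/3}\quad\text{on }\Omega_B,\qquad\quad h\geq\tfrac14B^{1/3}\quad\text{on }\Omega\setminus\Omega_B.
\end{equation}
These intervals tile $\R/\Z$. With $F(r,\gamma)=B^{-1/2}S(r+\gamma/B)$, it follows that
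\begin{equation}\label{eq:count}
\#M_d(B)=B^{(n-1)/2}\int_{\Omega_B}F^{n+1},\qquad\int_{\Omega_B}|F|^4=\frac1B\int_0^1|S(\alpha)|^4d\alpha.
\end{equation}

\subsection{An approximation on the whole circle}
Define
$$
g(r)=\frac1q\sum_{x=1}^qe(rx^2),\qquad I(\gamma)=\int_0^1e(\gamma t^2)\,dt.
$$
Both have modulus at most $1$. Rescaling $t$ and using the convergence of the Fresnel integral $\int_0^\infty e(t^2)\,dt$, we get $I(\gamma)\ll(1+|\gamma|)^{-1/2}$.

\begin{lem}\label{lem:gauss}
For $r\in\Q/\Z$ and real $t\geq0$, we have
$$
g(r)\ll q^{-1/2+\eps}\qquad\text{and}\qquad\sum_{1\leq x\leq t}e(rx^2)-g(r)t\ll q^{1/2+\eps}.
$$
\end{lem}

\begin{proof}
For $0\leq t\leq q$, squaring and summing geometric series gives
$$
\Bigl|\sum_{1\leq x\leq t}e(rx^2)\Bigr|^2\leq\sum_{|j|<q}\,\Bigl|\sum_{1\leq x,\,x+j\leq t}e(2rjx)\Bigr|\leq\sum_{|j|<q}\min\{q,\|2rj\|^{-1}\}\ll q\log 2q,
$$
because $2rj$ meets each multiple of $1/q$ modulo $1$ at most four times. Taking $t=q$ gives the first bound. The second follows for $t\leq q$, and its left-hand side has period $q$ in $t$.
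\end{proof}

Our approximation to $F$ is the following function on $\Omega$, which does not depend on $B$:
$$
W=\sum_{c\in\CC_d}w_c,\qquad w_c(r,\gamma)=|c|^{-1/2}\,g(cr)\,I(\gamma\sgn c).
$$

\begin{prop}\label{prop:approx}
We have
\begin{enumerate}
\item[(i)] $\sum_{c\in\CC_d}|w_c|\ll d^{\eps}h^{-1/2+\eps}$ on $\Omega$,
\item[(ii)] $F-W\ll d^{\eps}B^{-1/18+\eps}$ on $\Omega_B$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $c=\pm kz^3$ as in Lemma \ref{lem:param}. Each $z$ occurs for at most $2\tau(d)$ values of $c$.

(i) The denominator of $cr$ is $q/\gcd(c,q)$, and $\gcd(c,q)\leq k\gcd(z,q)^3$. The bounds for $g$ and $I$ therefore give
$$
w_c\ll h^{-1/2+\eps}\left(\frac{\gcd(c,q)}{|c|}\right)^{1/2}\leq h^{-1/2+\eps}\left(\frac{\gcd(z,q)}{z}\right)^{3/2}.
$$
Grouping the $z$ by the value of $\gcd(z,q)$, we find that $\sum_{z\geq1}(\gcd(z,q)/z)^{3/2}\leq\tau(q)\zeta(3/2)$. This proves (i).

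(ii) Put $\phi(t)=e(\gamma ct^2/B)$ and $\rho(t)=\sum_{1\leq x\leq t}e(crx^2)-g(cr)t$. Then
$$
g(cr)\int_0^{X_c}\phi(t)\,dt=B^{1/2}w_c,\qquad\int_0^{X_c}|\phi'(t)|\,dt=2\pi|\gamma|.
$$
The denominator of $cr$ is at most $q$, so $\rho(t)\ll q^{1/2+\eps}$ by Lemma \ref{lem:gauss}. Partial summation and \eqref{eq:farey} yield
$$
T_c(r+\gamma/B)-B^{1/2}w_c=\rho(X_c)\phi(X_c)-\int_0^{X_c}\rho(t)\phi'(t)\,dt\ll q^{1/2+\eps}(1+|\gamma|)\ll B^{1/3+\eps}.
$$
Trivially, the left-hand side also has modulus at most $2X_c\leq2B^{1/2}z^{-3/2}$. Both bounds hold for every $c$, including those with $|c|>B$. Hence
$$
B^{1/2}(F-W)\ll1+\tau(d)\Bigl(\sum_{z\leq B^{1/9}}B^{1/3+\eps}+\sum_{z>B^{1/9}}B^{1/2}z^{-3/2}\Bigr)\ll d^{\eps}B^{4/9+\eps},
$$
which is (ii).
\end{proof}

\subsection{The fourth moment}

\begin{lem}\label{lem:fourth}
We have $\int_0^1|S(\alpha)|^4d\alpha\ll d^{\eps}B^{1+\eps}$.
\end{lem}

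\begin{proof}
Split $S-1$ into the $O(\log2B)$ sums $S_L=\sum_{L\leq|c|<2L}T_c$, where $L\leq B$ runs through $1,2,4,\ldots$ and $c\in\CC_d$. By Minkowski's inequality, it is enough to prove the bound for each $S_L$. By Lemma \ref{lem:param}, $S_L$ involves $K\ll\tau(d)L^{1/3}$ values of $c$, and its frequencies $cx^2$ are distinct. They form a set $A$ with $\#A\leq K(B/L)^{1/2}$. Cauchy's inequality gives
$$
\int_0^1|S_L|^4d\alpha\leq K\int_0^1|S_L|^2\sum_{L\leq|c|<2L}|T_c|^2d\alpha.
$$
The last integral counts the solutions of
$$
m-m'=c(x-x')(x+x'),\qquad m,m'\in A,\quad c\in\CC_d,\quad L\leq|c|<2L,\quad 1\leq x,x'\leq X_c.
$$
If $m=m'$ then $x=x'$, and there are $(\#A)^2$ such solutions. For each pair $m\neq m'$, the divisor bound leaves $O(B^{\eps})$ choices of $(c,x,x')$. Thus
$$
\int_0^1|S_L|^4d\alpha\ll K(\#A)^2B^{\eps}\leq K^3L^{-1}B^{1+\eps}\ll\tau(d)^3B^{1+\eps},
$$
as required.
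\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Md}]
Put $D_d=\int_\Omega W^{n+1}$. As $n\geq4$, Proposition \ref{prop:approx}(i) gives $W^{n+1}\ll d^{\eps}h^{-5/2+\eps}$. By \eqref{eq:h} the integral converges absolutely and $D_d\ll d^{\eps}$. Using \eqref{eq:farey} as well, we get
$$
\int_{\Omega\setminus\Omega_B}|W|^{n+1}\ll d^{\eps}\bigl(B^{1/3}\bigr)^{-1/2+2\eps}\int_\Omega h^{-2-\eps}\ll d^{\eps}B^{-1/6+\eps}.
$$
On $\Omega_B$, Proposition \ref{prop:approx} shows that $F$ and $W$ are $O(d^{\eps})$ and that
$$
|F^{n+1}-W^{n+1}|\leq(n+1)|F-W|\max\{|F|,|W|\}^n\ll d^{\eps}B^{-1/18+\eps}\bigl(|F|^4+|W|^4\bigr).
$$
The integral of $|F|^4$ over $\Omega_B$ is $O(d^{\eps}B^{\eps})$ by \eqref{eq:count} and Lemma \ref{lem:fourth}. The same holds for $|W|^4\ll d^{\eps}h^{-2+\eps}$ by \eqref{eq:h}, since $h\leq3B$ on $\Omega_B$. Therefore
$$
\int_{\Omega_B}F^{n+1}=D_d+O\left(d^{\eps}B^{-1/18+\eps}\right),
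$$
and the theorem follows from \eqref{eq:count}.
\end{proof}

\section{Towards the main theorem}

It is now easy to impose the gcd condition.

\begin{theo}\label{theo:M}
With $D=\sum_{d\geq1}\mu(d)d^{1-n}D_d$, the sum being over squarefree $d$, we have
$$
\#M(B)=D\cdot B^{(n-1)/2}+O\left(B^{(n-1)/2-1/18+\eps}\right).
$$
\end{theo}

\begin{proof}
If a squarefree $d$ divides a squareful number, then so does $d^2$. M\"obius inversion, applied to the nonzero solutions, thus gives
$$
\#M(B)=\sum_{d\leq B^{1/2}}\mu(d)\left(\#M_d(B/d^2)-1\right).
$$
Insert Theorem \ref{theo:Md}. Its error term absorbs the $-1$, because $B/d^2\geq1$. The errors add up to
$$
\ll B^{(n-1)/2-1/18+\eps}\sum_{d\geq1}d^{1-n+1/9+\eps}\ll B^{(n-1)/2-1/18+\eps}.
$$
Extending the sum of the main terms to all $d$ costs $\ll B^{(n-1)/2}\sum_{d>B^{1/2}}d^{1-n+\eps}\ll B^{1/2+\eps}$, which is smaller.
\end{proof}

\section{Rational points on the orbifold}

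\subsection{Proof of the main theorem}
Theorem \ref{theo:M} gives the asymptotic formula of Theorem \ref{theo:main} with $C=D/2$. To see that $C>0$, and so finish the proof, we only need a lower bound of the right order.

\begin{lem}
For all large integers $X$, we have $\#M(n^2X^2)\gg X^{n-1}$.
\end{lem}

\begin{proof}
Choose coprime integers $u,w\in(X,2X]$ and integers $x_4,\ldots,x_n\in[1,X]$. The number of pairs $(u,w)$ is $\sum_{k\leq2X}\mu(k)(X/k+O(1))^2\sim X^2/\zeta(2)$, so there are $\gg X^{n-1}$ choices in all. For each of them, solve the linear equation
$$
uv+wz=x_4^2+\dots+x_n^2
$$
in integers $v,z$ with $0\leq z<u$. Then $|v|\leq\max\{(n-3)X,w\}\leq(n-2)X$. The vector
$$
\underline{t}=(u+v,\ w+z,\ u-v,\ w-z,\ 2x_4,\ldots,2x_n)
$$
determines our choices, and it satisfies $t_0^2+t_1^2=t_2^2+\dots+t_n^2$ and $\max_i|t_i|\leq nX$. The gcd $\ell$ of its coordinates divides $2u$ and $2w$, so $\ell\in\{1,2\}$. Now
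$$
\ell^{-2}(t_0^2,t_1^2,-t_2^2,\ldots,-t_n^2)\in M(n^2X^2),
$$
and each element of $M(n^2X^2)$ arises from at most $2^{n+2}$ vectors $\underline{t}$.
\end{proof}

\subsection{Description of the constant}\label{sec:constant}
The proof has produced the explicit value $C=\frac12\sum_d\mu(d)d^{1-n}D_d$. Although Theorem \ref{theo:main} does not require it, we rewrite this in terms of the quadrics $\sum_iy_i^3x_i^2=0$. For $\underline{y}\in\Z^{n+1}$ with squarefree coordinates, put
\begin{align*}
\mathfrak{I}_{\underline{y}}&=\int_{\R}\prod_{i=0}^nI(\gamma\sgn y_i)\,d\gamma,\\
\sigma_p^\dag(\underline{y})&=\lim_{l\to\infty}p^l\vol\Bigl\{\underline{x}\in\Z_p^{n+1}:\ p^l\mid\sum_{i=0}^ny_i^3x_i^2,\quad p\nmid x_iy_i\text{ for some }i\Bigr\},
\end{align*}
where $\Z_p^{n+1}$ has volume $1$.

\begin{prop}
The constant of Theorem \ref{theo:main} is
$$
C=\frac12\sum_{\substack{\underline{y}\in\Z^{n+1}\\ y_i\text{ squarefree}}}\frac{\mathfrak{I}_{\underline{y}}}{|y_0\cdots y_n|^{3/2}}\prod_p\sigma_p^\dag(\underline{y}).
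$$
\end{prop}

\begin{proof}
Expand $W^{n+1}$ in the definition of $D_d$. By Proposition \ref{prop:approx}(i) and \eqref{eq:h}, all sums and integrals may be interchanged. Writing $c_i(d)=y_i^3/\gcd(y_i,d)^2$ and $\mathfrak{S}(\underline{c})=\sum_{r\in\Q/\Z}\prod_ig(c_ir)$, we obtain
$$
C=\frac12\sum_{\underline{y}}\frac{\mathfrak{I}_{\underline{y}}}{|y_0\cdots y_n|^{3/2}}\sum_{d\geq1}\mu(d)\,\frac{\prod_i\gcd(y_i,d)}{d^{n-1}}\,\mathfrak{S}(\underline{c}(d)).
$$
The series $\mathfrak{S}(\underline{c})$ converges absolutely by Lemma \ref{lem:gauss}. The Chinese remainder theorem gives $g(r+r')=g(r)g(r')$ when $r$ and $r'$ have coprime denominators. Hence $\mathfrak{S}(\underline{c})=\prod_p\sigma_p(\underline{c})$, where by orthogonality
$$
\sigma_p(\underline{c})=\lim_{l\to\infty}\sum_{a\bmod p^l}\prod_{i=0}^ng(c_ia/p^l)=\lim_{l\to\infty}p^l\vol\Bigl\{\underline{x}\in\Z_p^{n+1}:\ p^l\mid\sum_{i=0}^nc_ix_i^2\Bigr\}.
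$$
This density is unchanged when the $c_i$ are multiplied by squares of $p$-adic units, so $\sigma_p(\underline{c}(d))$ depends on $d$ only through $\gcd(d,p)$. The sum over $d$ therefore equals
$$
\prod_p\Bigl(\sigma_p(\underline{c}(1))-\frac{\prod_i\gcd(y_i,p)}{p^{n-1}}\,\sigma_p(\underline{c}(p))\Bigr).
$$
The vectors $\underline{x}$ with $p\mid x_iy_i$ for all $i$ are given by $x_i=px_i'/\gcd(y_i,p)$ with $x_i'\in\Z_p$. This substitution multiplies volumes by $p^{-n-1}\prod_i\gcd(y_i,p)$ and turns $\sum_iy_i^3x_i^2$ into $p^2\sum_ic_i(p)x_i'^2$. So the subtracted term is exactly the contribution of these vectors to $\sigma_p(\underline{c}(1))$, and the factor at $p$ is $\sigma_p^\dag(\underline{y})$.
\end{proof}

\begin{thebibliography}{BVV12}

\bibitem[BD26]{BD}
C.~Bernert and Y.~Diao.
Sums of three and four squarefull numbers.
Preprint, arXiv:2612.27163, 2026.

\bibitem[BVV12]{BVV}
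T.~D. Browning and K.~Van Valckenborgh.
Sums of three squareful numbers.
\emph{Exp. Math.}, 21(2):204--211, 2012.

\bibitem[BY21]{BY}
T.~D. Browning and S.~Yamagishi.
Arithmetic of higher-dimensional orbifolds and a mixed Waring problem.
\emph{Math. Z.}, 299:1071--1101, 2021.

\bibitem[ES35]{ES}
P.~Erd\H{o}s and G.~Szekeres.
\"Uber die Anzahl der Abelschen Gruppen gegebener Ordnung und \"uber ein verwandtes zahlentheoretisches Problem.
\emph{Acta Sci. Math. (Szeged)}, 7:95--102, 1935.

\bibitem[Har20]{Har}
G.~H. Hardy.
On the representation of a number as the sum of any number of squares, and in particular of five.
\emph{Trans. Amer. Math. Soc.}, 21:255--284, 1920.

\bibitem[HW08]{HW}
G.~H. Hardy and E.~M. Wright.
\emph{An Introduction to the Theory of Numbers}.
Oxford University Press, sixth edition, 2008.

\bibitem[Poo06]{Poo}
B.~Poonen.
The projective line minus three fractional points.
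Lecture slides, 2006.

\bibitem[Shu21]{Shu}
A.~Shute.
Sums of four squareful numbers.
Preprint, arXiv:2104.06966, 2021.

\bibitem[Vau97]{Vau}
R.~C. Vaughan.
\emph{The Hardy--Littlewood Method}.
Cambridge University Press, second edition, 1997.

\bibitem[VV12]{VV}
K.~Van Valckenborgh.
Squareful numbers in hyperplanes.
\emph{Algebra Number Theory}, 6(5):1019--1041, 2012.

\bibitem[Zha26]{Zha}
X.~Zhao.
Campana points on multihomogeneous diagonal hypersurfaces.
Preprint, arXiv:2612.32807, 2026.

\end{thebibliography}
\end{document}
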